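\documentclass[a4paper]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{PROPOSITION}[section]
\newenvironment{pf}{\noindent\emph{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{Extremal probabilities of fiducial states in prime dimensions\\ via reduction modulo the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goyeneche, Salazar and Delgado bounded the probabilities of a Weyl-Heisenberg fiducial state in the $d+1$ mutually unbiased bases of a prime dimension $d$. We prove that, for every prime $d\geq5$ and every fiducial state, at most one of these $d(d+1)$ probabilities attains their bound. The number one is optimal, and the statement is false for $d=3$. The proof rests on an arithmetic uncertainty relation: for any valuation above $d$, the probabilities are integral in at most one basis. As a consequence, a fiducial state with Zauner symmetry never attains the bound when $d\equiv2\pmod 3$. If, in addition to this symmetry, its overlap phases are algebraic integers, it can attain the bound only when $d\equiv7\pmod{12}$. Finally, we lower the bound by a constant factor on average over the bases in high dimensions.
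\end{abstract}

\maketitle

\section{Introduction}
A set of $d^2$ unit vectors in $\mathbb{C}^d$ whose pairwise squared overlaps all equal $1/(d+1)$ defines a symmetric informationally complete measurement (SIC-POVM) \cite{Zauner,Renes}. When the set is an orbit of the Weyl-Heisenberg group, its members are called \emph{fiducial} states. Their existence in every dimension, conjectured by Zauner, has recently been announced as the outcome of a series of works on Stark units \cite{AFK,RW1,AFK2,RW2}. Those works construct particular solutions, and much less is known about the properties that \emph{every} fiducial state must have. We do not use the existence theorem here.

In a prime dimension, a state is determined by its probabilities $p^j_k$ in a complete set of $d+1$ mutually unbiased (MU) bases. Fiducial states were characterized in these terms by Appleby, Dang and Fuchs \cite{ADF}. Goyeneche, Salazar and Delgado \cite{GSD} parameterized a manifold $\Omega$ of hermitian operators whose positive elements are exactly the fiducial projectors, and obtained on it the bound
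\begin{equation}\label{bound}
p^j_k\leq B_d:=\frac1d+\frac{d-1}{d\sqrt{d+1}}.
\end{equation}
The value $B_d$ cannot be lowered in general. It is attained by the \emph{almost flat} fiducial states, which are known for $d=7,19$ \cite{Appleby,Khatirinejad} and for many other primes of the form $n^2+3$ \cite{ABGHM,BG}. The known examples are Fourier transforms of real fiducial states, and Loo and Oggier \cite{LO} have proved that real fiducial states require $d\equiv3\pmod4$. As far as we know, the only previous limit on the number of probabilities equal to $B_d$ is the trivial one: one per basis, that is, $d+1$.

Our main result replaces $d+1$ by the optimal number $1$ in every prime dimension $d\geq5$ (Proposition \ref{unique}). No symmetry, algebraicity or conjecture is assumed. We reduce the fiducial equations modulo a valuation above $d$, and show that two extremal bases would force a polynomial identity that can only hold in characteristic three. We then derive congruence conditions on the dimensions where $B_d$ can be attained. Lastly, a separate argument based on the discrete Wigner function improves Equation (\ref{bound}) by a constant factor on average over the bases.

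\section{Overlaps and mutually unbiased bases}
Throughout, $d\geq5$ is a prime, $\omega=e^{2\pi i/d}$ and $s=\sqrt{d+1}$. Indices and exponents of $\omega$ belong to the field $\mathbb{Z}_d$. The displacement operators are
\begin{equation}
D_{(a,b)}|x\rangle=\omega^{b(x+a/2)}|x+a\rangle,
\end{equation}
and they satisfy $D_{r\mathbf p}=(D_{\mathbf p})^r$. The overlaps of a unit vector $|\phi\rangle=\sum_x\phi_x|x\rangle$ are $\chi(\mathbf p)=\langle\phi|D_{\mathbf p}|\phi\rangle$. The vector is fiducial when
\begin{equation}\label{fid}
\chi(\mathbf p)\chi(-\mathbf p)=|\chi(\mathbf p)|^2=\frac1{d+1}\qquad\forall\,\mathbf p\neq\mathbf 0.
\end{equation}
We call the numbers $s\chi(\mathbf p)$, $\mathbf p\neq\mathbf 0$, its \emph{overlap phases}. A Fourier transform of $|\chi(a,b)|^2$ in the second variable gives the equivalent equations \cite{Khatirinejad,ADF}
\begin{equation}\label{quartic}
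\sum_x\phi_x\,\phi_{x+a+b}\,\bar\phi_{x+a}\,\bar\phi_{x+b}=\frac{\delta_{a,0}+\delta_{b,0}}{d+1}\qquad\forall\,a,b\in\mathbb{Z}_d.
\end{equation}

Let $\mathbf e_j=(1,j)$ for $j=0,\dots,d-1$ and $\mathbf e_d=(0,1)$. The spectral decompositions $D_{\mathbf e_j}=\sum_k\omega^k\Pi^j_k$ define the $d+1$ MU bases, with $j=d$ the computational basis. The probabilities $p^j_k=\langle\phi|\Pi^j_k|\phi\rangle$ and the overlaps determine each other through
\begin{equation}\label{prob}
\chi(r\mathbf e_j)=\sum_kp^j_k\,\omega^{rk},\qquad p^j_k=\frac1d\sum_r\chi(r\mathbf e_j)\,\omega^{-rk}.
\end{equation}
For each $F\in\mathrm{SL}(2,\mathbb{Z}_d)$ there is a unitary $U_F$ with $U_FD_{\mathbf p}U_F^\dagger=D_{F\mathbf p}$ \cite{Appleby}. The Clifford unitaries $D_{\mathbf q}U_F$ map fiducial states to fiducial states and permute the vectors of the MU bases. They can carry any ordered pair of distinct bases to the pair $j=d$, $j=0$.

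For a fiducial state, Equation (\ref{prob}) gives both Equation (\ref{bound}) and $\sum_k(p^j_k)^2=2/(d+1)$. Therefore
\begin{equation}\label{twosided}
\frac2{d+1}\leq\max_kp^j_k\leq B_d=\frac{s+2}{s(s+1)}.
\end{equation}
We say that a basis is \emph{extremal} if one of these inequalities is an equality. The lower bound is attained precisely when every $p^j_k$ is $0$ or $2/(d+1)$. The upper bound is attained at $k_0$ precisely when $s\chi(r\mathbf e_j)=\omega^{rk_0}$ for all $r\neq0$, and then
\begin{equation}\label{flat}
p^j_k=\frac{1+(s+1)\,\delta_{k,k_0}}{s(s+1)}.
\end{equation}
This is the almost flat distribution.

The manifold $\Omega$ places no limit on the number of extremal bases. It contains the operator $d^{-1}(\mathbb I+s^{-1}\sum_{\mathbf p\neq\mathbf 0}D_{\mathbf p})$, which has the distribution (\ref{flat}) in all of them. Any limit must therefore come from purity. The dimension matters too: for $d=3$, the fiducial state $(0,1,1)/\sqrt2$ attains the upper bound in three bases and the lower bound in the fourth.

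\section{Fiducial states modulo the dimension}
Let $v:\mathbb{C}\to\mathbb{R}\cup\{\infty\}$ be a valuation with $v(d)=1$. Thus $v(zz')=v(z)+v(z')$ and $v(z+z')\geq\min\{v(z),v(z')\}$. Any such valuation of a number field extends to $\mathbb{C}$, since real-valued valuations extend along both algebraic and purely transcendental extensions.

A number $z$ is \emph{integral} if $v(z)\geq0$, and we write $z\equiv z'$ if $v(z-z')>0$. The classes of integral numbers form a field $\mathbb F\supset\mathbb{Z}_d$ of characteristic $d$. We recall that $v(\omega^k-1)=1/(d-1)$ for $k\neq0$. Complex conjugation need not preserve $v$, so the valuations of $\phi_x$ and $\bar\phi_x$ will be treated as unrelated.

For a nonzero function $f:\mathbb{Z}_d\to\mathbb{C}$ put $v(f)=\min_xv(f(x))$. Dividing $f$ by a value of minimal valuation and reducing, we obtain a nonzero function $\tilde f:\mathbb{Z}_d\to\mathbb F$, which we call a \emph{leading part} of $f$. Every function $\mathbb{Z}_d\to\mathbb F$ is given by a unique polynomial of degree at most $d-1$, and so has a well defined degree. In $\mathbb F$ we have, for integers $e\geq0$,
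\begin{equation}\label{powers}
\sum_{x\in\mathbb{Z}_d}x^e=\begin{cases}-1&\text{if $e$ is a positive multiple of $d-1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{degree}
Let $A,B:\mathbb{Z}_d\to\mathbb F$ be nonzero, with degrees $m$ and $n$. The function $C(a)=\sum_xA(x+a)B(x)$ is zero if $m+n<d-1$. Otherwise it is nonzero and has degree exactly $m+n-(d-1)$.
\end{prop}
\begin{pf}
The coefficient of $a^i$ in $A(x+a)B(x)$ has degree at most $m+n-i$ in $x$. By Equation (\ref{powers}), its sum over $x$ vanishes if $m+n-i<d-1$. Suppose that $i=m+n-(d-1)\geq0$. Then $i\leq m<d$, and the sum is $-\binom mi$ times the product of the leading coefficients of $A$ and $B$, which is not zero.
\end{pf}

The next step uses the polynomial argument behind the uncertainty principle for groups of prime order \cite{Frenkel,Tao}. Haagerup \cite{Haagerup} applied that principle to bound cyclic roots in the ordinary absolute value. We need a version for $v$.

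\begin{prop}\label{content}
Let $f,g:\mathbb{Z}_d\to\mathbb{C}$ be nonzero. If all the products $f(x)g(x)$ and all the sums $\sum_xf(x+b)g(x)$ are integral, then $v(f)+v(g)\geq0$.
\end{prop}
\begin{pf}
If $v(f)+v(g)<0$, then $\tilde f(x)\tilde g(x)=0$ for all $x$ and $\sum_x\tilde f(x+b)\tilde g(x)=0$ for all $b$. By Proposition \ref{degree}, the second condition gives $\deg\tilde f+\deg\tilde g<d-1$. The first then gives $d$ roots to a nonzero polynomial of degree less than $d-1$, which is impossible.
\end{pf}

We now pass from the probabilities in one basis to the corresponding overlaps.

\begin{prop}\label{line}
Let $|\phi\rangle$ be fiducial and fix $j$. If $v(p^j_k)>-1/2$ for all $k$, then $\chi(r\mathbf e_j)\equiv1$ for all $r$.
\end{prop}
\begin{pf}
Put $f(r)=\chi(r\mathbf e_j)$, $h=(d-1)/2$ and $\Delta f(r)=f(r+1)-f(r)$. Since $f(0)=1$, we have $v(f)\leq0$. By Equation (\ref{prob}),
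\begin{equation}
\Delta^hf(r)=\sum_kp^j_k\,(\omega^k-1)^h\,\omega^{rk},
\end{equation}
and each term has positive valuation. Hence $\Delta^h\tilde f=0$. On nonconstant polynomials of degree less than $d$, the operator $\Delta$ lowers the degree by exactly one. So $\deg\tilde f<h$, and $\tilde f(r)\tilde f(-r)$ is a nonzero polynomial of degree less than $d-1$.

Equation (\ref{fid}) shows that $f(r)f(-r)\equiv1$ for all $r$. If $v(f)<0$, the polynomial $\tilde f(r)\tilde f(-r)$ would vanish on all of $\mathbb{Z}_d$, which is impossible. Thus $v(f)=0$, and we may take $\tilde f$ to be the reduction of $f$ itself. Then $\tilde f(r)\tilde f(-r)=1$ holds as a polynomial identity, so $\tilde f$ is constant. Its value is $\tilde f(0)=1$.
\end{pf}

The following uncertainty relation is the central result of this work.

\begin{prop}\label{main}
Let $d\geq5$ be prime, let $|\phi\rangle$ be fiducial, and let $v$ be any valuation of $\mathbb{C}$ with $v(d)=1$. If all the probabilities in one MU basis are integral, then each of the other $d$ bases contains a probability with $v(p^j_k)\leq-1/2$.
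\end{prop}
\begin{pf}
Suppose that the statement fails. After a Clifford transformation, the numbers $p^d_x=\phi_x\bar\phi_x$ are integral and $v(p^0_k)>-1/2$ for all $k$. Define $g_a(x)=\phi_{x+a}\bar\phi_x$. Proposition \ref{line} gives
\begin{equation}\label{ones}
\sum_xg_a(x)=\chi(-a,0)\equiv1\qquad\forall\,a.
\end{equation}

\emph{Step 1: the state can be reduced.} Equation (\ref{ones}) implies $v(g_a)\leq0$. We apply Proposition \ref{content} to $g_a$ and its complex conjugate $\bar g_a$. The products $g_a(x)\bar g_a(x)=p^d_xp^d_{x+a}$ are integral by hypothesis. The sums $\sum_xg_a(x+b)\bar g_a(x)$ are integral by Equation (\ref{quartic}). Since $\bar g_a(x)=g_{-a}(x+a)$, we obtain $v(g_a)+v(g_{-a})\geq0$. Consequently $v(g_a)=0$ for every $a$, and
\begin{equation}
v(\phi)+v(\bar\phi)=\min_av(g_a)=0.
\end{equation}
Choose $x_0$ with $v(\phi_{x_0})=v(\phi)$. The functions $\phi_x/\phi_{x_0}$ and $\phi_{x_0}\bar\phi_x$ are integral and have nonzero reductions $A(x)$ and $B(x)$. Let $m$ and $n$ be their degrees. Equation (\ref{ones}) becomes $\sum_xA(x+a)B(x)=1$ for all $a$, so Proposition \ref{degree} gives
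\begin{equation}\label{mn}
m+n=d-1.
\end{equation}

\emph{Step 2: a polynomial identity.} On $\mathbb{Z}_d$ we have $\delta_{a,0}=1-a^{d-1}$. Hence Equation (\ref{quartic}) reduces to
\begin{equation}\label{reduced}
\sum_xA(x)A(x+a+b)B(x+a)B(x+b)=2-a^{d-1}-b^{d-1}\qquad\forall\,a,b\in\mathbb{Z}_d.
\end{equation}
By Equation (\ref{mn}), the summand is a polynomial in $x,a,b$ of total degree $2(d-1)$. By Equation (\ref{powers}), only its coefficients of $x^{d-1}$ and $x^{2(d-1)}$ contribute to the sum. The first has total degree at most $d-1$ in $a,b$, and the second is constant. Both sides of Equation (\ref{reduced}) thus have degree less than $d$ in each variable, so they agree as polynomials.

We compare their homogeneous parts of degree $d-1$. On the left, this part comes only from the leading terms of $A$ and $B$. Write $[x^n]$ for the coefficient of $x^n$, and let $\lambda\neq0$ be the square of the product of the two leading coefficients. Using $d-1-m=n$, we find
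\begin{equation}\label{top}
\lambda\,[x^n]\,(x+a+b)^m(x+a)^n(x+b)^n=a^{d-1}+b^{d-1}.
\end{equation}

\emph{Step 3: the identity is impossible.} Set $a=1$ and expand in powers of $b$. Equation (\ref{top}) becomes
\begin{equation}\label{binomial}
\lambda\sum_{i=0}^m\sum_{l=0}^n\binom mi\binom nl\binom{d-1-i}{l}\,b^{\,i+l}=1+b^{d-1}.
\end{equation}
Since $d-1>2$, the coefficients of $b$ and $b^2$ must vanish in $\mathbb F$. This means
\begin{equation}\label{two}
m-n=0,\qquad\binom m2-2mn+\binom n2=0.
\end{equation}
The first equation and Equation (\ref{mn}) give $m=n=-1/2$ in $\mathbb F$. The left side of the second equation is then $3/8-1/2+3/8=1/4\neq0$, a contradiction.
\end{pf}

The last step explains why $d=3$ is exceptional. In that case $b^2=b^{d-1}$ and $1/4=1$, so Equation (\ref{binomial}) does hold for $m=n=\lambda=1$.

\section{Saturation conditions}
Both extremal distributions are integral for one and the same valuation. This leads to our main result.

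\begin{prop}\label{unique}
In every prime dimension $d\geq5$, a fiducial state has at most one extremal basis. In particular, at most one of its $d(d+1)$ probabilities equals $B_d$, and in at least $d$ of the $d+1$ bases
\begin{equation}\label{strict}
\frac2{d+1}<\max_kp^j_k<B_d.
\end{equation}
\end{prop}
\begin{pf}
We have $(s-1)(s+1)=d$. Since $d\geq5$ is prime, $s$ is irrational. For a valuation of $\mathbb{Q}(s)$ with $v(d)=1$, the factors $s-1$ and $s+1$ are integral and differ by $2$, so one of them has valuation zero. Composing with $s\mapsto-s$ if necessary, we can assume that $v(s+1)=0$. Extend $v$ to $\mathbb{C}$.

As $v(s)=0$, the distribution (\ref{flat}) is integral. So is any distribution with values $0$ and $2/(d+1)$. Two extremal bases would therefore contradict Proposition \ref{main}. Within a single basis, Equation (\ref{flat}) shows that only one outcome can have probability $B_d$.
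\end{pf}

The almost flat states of Refs.~\cite{Appleby,Khatirinejad,ABGHM} have one probability equal to $B_d$, so the number one cannot be improved.

Because the extremal basis is unique, it must respect every symmetry of the state. A fiducial state is said to have \emph{Zauner symmetry} if it is an eigenvector of a Clifford unitary $D_{\mathbf q}U_F$ with $\mathrm{Tr}\,F=-1$. Such a symmetry is conjectured to be always present \cite{Appleby}, and this is supported by the searches of Ref.~\cite{SG}.

\begin{prop}\label{symmetry}
Let $d\geq5$ be prime. If a fiducial state has an extremal basis $j$ and is an eigenvector of $D_{\mathbf q}U_F$, then $\mathbf e_j$ is an eigenvector of $F$. In particular, if $d\equiv2\pmod3$, a fiducial state with Zauner symmetry satisfies Equation (\ref{strict}) in all $d+1$ bases.
\end{prop}
\begin{pf}
The unitary maps the eigenbasis of $D_{\mathbf e_j}$ to that of $D_{F\mathbf e_j}$. The state has the same probabilities in both bases, up to order. By Proposition \ref{unique} the two bases coincide, so $F\mathbf e_j=\mu\mathbf e_j$ for some $\mu\in\mathbb{Z}_d$. If $\mathrm{Tr}\,F=-1$, then $\mu^2+\mu+1=0$. As $d\neq3$, the element $\mu$ has order three, and $d\equiv1\pmod3$.
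\end{pf}

A second congruence comes from the prime $2$. The argument is adapted from the one that Loo and Oggier \cite{LO} gave for real states, and it uses the projector of rank $(d+1)/2$ associated with a fiducial state in Ref.~\cite{ABFG}. We replace reality by the assumption that the overlap phases are algebraic integers. They are in fact algebraic units in all known exact solutions with $d>3$ \cite{AFMY,BG}.

\begin{prop}\label{modfour}
If a fiducial state attains $B_d$ and its overlap phases are algebraic integers, then $d\equiv3\pmod4$. If it also has Zauner symmetry, then $d\equiv7\pmod{12}$.
\end{prop}
\begin{pf}
A Clifford unitary permutes the overlap phases and multiplies them by roots of unity. We may therefore assume that $p^d_0=B_d$. Let $h=(d-1)/2$ and $w_a(x)=\phi_{x+a}\phi_{x-a}$. By Equation (\ref{quartic}), the vectors $sw_0/\sqrt2,\,sw_1,\dots,sw_h$ are orthonormal. The orthogonal projector onto their span has entries
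\begin{equation}
Q_{xy}=\frac{d+1}2\sum_{a\in\mathbb{Z}_d}\phi_{x+a}\,\phi_{x-a}\,\bar\phi_{y+a}\,\bar\phi_{y-a}.
\end{equation}
Equation (\ref{flat}) gives $p^d_{-a}=p^d_a$, so $Q_{00}=\frac{d+1}2\sum_a(p^d_a)^2=1$. It follows that $Q_{10}=Q_{01}=0$.

Let $v_2$ be a valuation of $\mathbb{C}$ with $v_2(2)=1$, and put
\begin{equation}
R_{xy}=s(s+1)\,\phi_x\bar\phi_y=\frac{s+1}d\sum_bs\chi(y-x,b)\,\omega^{-b(x+y)/2}.
\end{equation}
The second expression shows that $v_2(R_{xy})\geq0$. The equation $Q_{10}=0$ reads
\begin{equation}
R_{10}^2=-2\sum_{a=1}^hR_{1+a,a}\,R_{1-a,-a},
\end{equation}
so $v_2(R_{10})\geq1/2$. In the same way, $Q_{01}=0$ gives $v_2(R_{01})\geq1/2$. But $R_{10}R_{01}=R_{00}R_{11}=s+2$. Hence $v_2(s)\geq1$, and $4$ divides $s^2=d+1$. The last assertion follows from Proposition \ref{symmetry}.
\end{pf}

This agrees with the known examples, since every prime $n^2+3>3$ is congruent to $7$ modulo $12$.

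\section{Average bound}
The preceding results concern exact equality. We now show that $B_d$ cannot even be approached in almost all the bases at once. Choose in each basis an outcome $k_j$ of largest probability, and define $\theta$ by
\begin{equation}\label{theta}
\frac1{d+1}\sum_{j=0}^dp^j_{k_j}=\frac1d+\theta\,\frac{d-1}{d\sqrt{d+1}}.
\end{equation}
Equation (\ref{bound}) gives $\theta\leq1$, and the value $1$ is attained on $\Omega$.

\begin{prop}\label{average}
Every fiducial state satisfies
\begin{equation}
\theta\leq\sqrt{\frac{31}8+\frac2d}-1.
\end{equation}
The right side is less than $1$ for $d\geq17$, and less than $0.97$ for $d>400$.
\end{prop}
\begin{pf}
Consider the discrete Wigner function \cite{Wootters}, normalized as
\begin{equation}
W(\mathbf x)=\frac1d\sum_{\mathbf p}\chi(\mathbf p)\,\omega^{-\mathbf x\cdot\mathbf p},\qquad\mathbf x\in\mathbb{Z}_d^2.
\end{equation}
It is real, and for a pure state it satisfies
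\begin{equation}\label{square}
W(\mathbf x)^2=\frac1d\sum_{\mathbf p}\chi(\mathbf p)^2\,\omega^{-2\mathbf x\cdot\mathbf p}.
\end{equation}
Indeed, displacing the state multiplies $\chi$ by an arbitrary character, so it suffices to take $\mathbf x=\mathbf 0$. The operator $P=d^{-1}\sum_{\mathbf p}D_{\mathbf p}$ sends $|x\rangle$ to $|-x\rangle$, and $PD_{\mathbf p}P=D_{-\mathbf p}$. For $\rho=|\phi\rangle\langle\phi|=d^{-1}\sum_{\mathbf p}\chi(\mathbf p)D_{-\mathbf p}$, Equation (\ref{square}) is then the rank-one identity $\mathrm{Tr}(\rho P)^2=\mathrm{Tr}(\rho P\rho P)$.

For $\mathbf p=r\mathbf e_j\neq\mathbf 0$ write
\begin{equation}
u(\mathbf p)=s\chi(\mathbf p),\qquad u_0(\mathbf p)=\omega^{rk_j},\qquad u(\mathbf p)=u_0(\mathbf p)\,e^{i\varphi(\mathbf p)}.
\end{equation}
By Equation (\ref{prob}), $\theta$ is the mean of $\cos\varphi(\mathbf p)$ over $\mathbf p\neq\mathbf 0$. Let $N(\mathbf x)$ be the number of the $d+1$ lines $\mathbf x\cdot\mathbf e_j=k_j$ that pass through $\mathbf x$. Summing along each direction, we obtain
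\begin{equation}
\frac1d\sum_{\mathbf p\neq\mathbf 0}u_0(\mathbf p)\,\omega^{-\mathbf x\cdot\mathbf p}=\frac1d\sum_{\mathbf p\neq\mathbf 0}u_0(\mathbf p)^2\,\omega^{-2\mathbf x\cdot\mathbf p}=N(\mathbf x)-\frac{d+1}d.
\end{equation}
With $y=sW$, this and Equation (\ref{square}) give
\begin{equation}
y-N+1=\frac1{s+1}+\frac1d\sum_{\mathbf p\neq\mathbf 0}(u-u_0)\,\omega^{-\mathbf x\cdot\mathbf p},\qquad
y^2-N=\frac1d\sum_{\mathbf p\neq\mathbf 0}(u^2-u_0^2)\,\omega^{-2\mathbf x\cdot\mathbf p}.
\end{equation}
Let $\mathbb E$ denote the mean over $\mathbf x$. We have $|u-u_0|^2=2(1-\cos\varphi)$ and $|u^2-u_0^2|^2=4(1-\cos^2\varphi)$. Parseval's identity and the convexity of the square therefore yield
\begin{equation}\label{parseval}
\mathbb E\,(y-N+1)^2\leq\frac1d+2(1-\theta),\qquad\mathbb E\,(y^2-N)^2\leq4(1-\theta^2).
\end{equation}

These two quantities cannot both be small, because $(N-1)^2=N$ has no integer solution. More precisely, for every real $y$ and every integer $N\geq0$,
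\begin{equation}\label{pointwise}
4(y-N+1)^2+(y^2-N)^2\geq0.56-0.06N-0.13N(N-2).
\end{equation}
There are four cases.
\begin{enumerate}
\item For $N=0$, we use $y^4\geq1.2y^2-0.36$. The left side is at least $5.2y^2+8y+3.64\geq3.64-16/5.2>0.56$.
\item For $N=1$, the left side is $(y^2+1)^2>0.63$.
\item For $N=2$, it is $y^4-8y+8\geq8-6\sqrt[3]2>0.44$, since $1.26^3>2$.
\item For $N\geq3$, the right side is negative.
\end{enumerate}

Each line has $d$ points, and any two of the lines meet exactly once. Hence $\mathbb EN=\mathbb EN(N-1)=(d+1)/d$, and so $\mathbb EN(N-2)=0$. Averaging Equation (\ref{pointwise}) and using Equation (\ref{parseval}), we find
\begin{equation}
\frac4d+16-4(1+\theta)^2\geq\frac12-\frac{0.06}d.
\end{equation}
Thus $(1+\theta)^2\leq31/8+2/d$.
\end{pf}

\section{Summary}
We have proved that, in every prime dimension $d\geq5$, the bound of Ref.~\cite{GSD} is strict for all but at most one of the $d(d+1)$ probabilities of any fiducial state. Known examples show that the exception can occur. The reason is arithmetic: for any valuation above $d$, purity prevents the probabilities in two MU bases from being integral simultaneously. With Zauner symmetry there is no exception when $d\equiv2\pmod3$. If the overlap phases are also algebraic integers, the bound can be attained only when $d\equiv7\pmod{12}$. We have also lowered the bound by a constant factor on average over the bases.

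Two questions remain open. The examples suggest that $B_d$ is attained only when $d=n^2+3$. Our congruences fall short of this, and they rely on the additional hypotheses just mentioned. Moreover, the valuation argument gives no explicit gap between $B_d$ and the individual probabilities in the other bases, and we do not expect the constant in Proposition \ref{average} to be optimal.

\begin{thebibliography}{99}
\bibitem{Zauner} G. Zauner, \emph{Quantendesigns}, Ph.D. thesis, University of Vienna (1999).
\bibitem{Renes} J. M. Renes, R. Blume-Kohout, A. J. Scott and C. M. Caves, J. Math. Phys. \textbf{45}, 2171 (2004).
\bibitem{AFK} M. Appleby, S. T. Flammia and G. S. Kopp, \emph{A constructive approach to Zauner's conjecture via the Stark conjectures}, arXiv:2501.03970.
\bibitem{RW1} D. Radchenko and C. Wheeler, \emph{Real quadratic fields and finite quantum dilogarithms I}, arXiv:2609.21892.
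\bibitem{AFK2} M. Appleby, S. T. Flammia and G. S. Kopp, \emph{The twisted convolution identity and ghost $r$-SICs from finite quantum dilogarithms}, arXiv:2609.39192.
\bibitem{RW2} D. Radchenko and C. Wheeler, \emph{Stark units for real quadratic fields and reciprocity laws}, preprint (2026).
\bibitem{ADF} D. M. Appleby, H. B. Dang and C. A. Fuchs, Entropy \textbf{16}, 1484 (2014).
\bibitem{GSD} D. Goyeneche, R. Salazar and A. Delgado, \emph{Characterization of fiducial states in prime dimensions via mutually unbiased bases}, arXiv:1304.5134.
\bibitem{Appleby} D. M. Appleby, J. Math. Phys. \textbf{46}, 052107 (2005).
\bibitem{Khatirinejad} M. Khatirinejad, J. Algebraic Combin. \textbf{28}, 333 (2008).
\bibitem{ABGHM} M. Appleby, I. Bengtsson, M. Grassl, M. Harrison and G. McConnell, \emph{SIC-POVMs from Stark units: Prime dimensions $n^2+3$}, arXiv:2112.05552.
\bibitem{BG} I. Bengtsson and M. Grassl, \emph{A conjecture on almost flat SIC-POVMs}, arXiv:2512.13201.
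\bibitem{LO} I. V. Loo and F. Oggier, \emph{Real fiducial vectors only exist in dimensions $d\equiv3\pmod4$}, arXiv:2610.13168.
\bibitem{Frenkel} P. E. Frenkel, \emph{Simple proof of Chebotarev's theorem on roots of unity}, arXiv:math/0312398.
\bibitem{Tao} T. Tao, Math. Res. Lett. \textbf{12}, 121 (2005).
\bibitem{Haagerup} U. Haagerup, \emph{Cyclic $p$-roots of prime lengths $p$ and related complex Hadamard matrices}, arXiv:0803.2629.
\bibitem{SG} A. J. Scott and M. Grassl, J. Math. Phys. \textbf{51}, 042203 (2010).
\bibitem{ABFG} M. Appleby, I. Bengtsson, S. Flammia and D. Goyeneche, J. Phys. A \textbf{52}, 295301 (2019).
\bibitem{AFMY} M. Appleby, S. Flammia, G. McConnell and J. Yard, Acta Arith. \textbf{192}, 211 (2020).
\bibitem{Wootters} W. K. Wootters, Ann. Phys. \textbf{176}, 1 (1987).
\end{thebibliography}

\end{document}
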